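\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=31mm]{geometry}
\renewcommand{\baselinestretch}{1.1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\title{A Greedy Coloring for Dynamic Point Sets and Bottomless Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Points are inserted on a line, and we want to color them with $k$ colors so that every long run of consecutive points shows all colors at all times. Asinowski \emph{et al.} (2013) proved that a semi-online algorithm can achieve this for runs of $3k-2$ points. Consequently, every finite planar set has a $k$-coloring in which all colors occur in each bottomless rectangle with at least $3k-2$ points.

We give a simpler proof of their theorem. The algorithm is one greedy rule, and its analysis takes four sentences, with no gaps to keep track of and no induction.

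Independently of this, we give a short proof of a lower bound for bottomless rectangles, which raises their constant $1.677$ to $1+\ln 2>1.693$.
\end{abstract}
\maketitle

\section{Introduction}

When the points of a line are all given at once, a periodic coloring puts each of $k$ colors into every run of $k$ consecutive points. A single insertion can spoil this pattern. How long must the runs be if points keep arriving and no color may ever be changed?

Asinowski \emph{et al.}~\cite{A13} proved that length $3k-2$ is enough, provided that a point may wait for its color. Their algorithm waits until some color is missing from too long a run, and then looks for an uncolored point with which to repair it. To show that such a point exists, they maintain two invariants, which bound the gaps of each color from above and from below, and they check these through every insertion and every repair.

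We exchange the roles of points and colors: an uncolored point takes a color as soon as that color is absent from its vicinity. If no color is absent, it waits. The algorithm therefore cannot get stuck, and the number $3k-2$ does not appear in it. Its correctness is read off from a single run of points. The complete proof is in Section~\ref{sec:main}.

In Section~\ref{sec:bottom}, we deduce the planar form of the theorem. Section~\ref{sec:lb}, on which nothing else depends, contains the lower bound. Finally, Section~\ref{sec:ck} shows that our rule also solves the problem, considered in~\cite{A13}, of giving distinct colors to any $k$ consecutive points.

\subsection*{Motivations and previous works.}

For a family of planar ranges, let $p(k)$ be the least number such that every finite point set has a $k$-coloring in which each range with at least $p(k)$ points contains all colors. This parameter comes from the decomposition of multiple coverings; see the survey~\cite{survey}. It is linear in $k$ for translates of a convex polygon~\cite{GV11}, equals $2k-1$ for half-planes~\cite{SY}, and is infinite for axis-aligned rectangles already when $k=2$~\cite{CPST09}.

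For bottomless rectangles, Keszegh~\cite{K12} proved $p(2)=4$. The bounds $1.67k-2.5\le p(k)\le 3k-2$ of~\cite{A13} are still the ones recorded in~\cite{survey}. Planken and Ueckerdt~\cite{PU} found another proof of a linear upper bound, with a larger constant, by constructing $10$-shallow hitting sets. That method would need $3$-shallow hitting sets to reach $3k-2$, and these do not always exist~\cite{BCS}. Cardinal \emph{et al.}~\cite{C19} adapted the two invariants of~\cite{A13} to a variant in which the leftmost point may disappear.

The closest work to ours is~\cite{A13} itself, and we know of no simpler earlier proof of the bound $3k-2$. We keep two of its ideas: equal colors are separated by at least $k-1$ points, and the pigeonhole principle is applied to the middle $k$ points of a run. Choosing a color that is absent nearby is the usual greedy coloring, which~\cite{A13} uses with $2k-1$ colors for the problem of Section~\ref{sec:ck}. Our observation is that greedy coloring with only $k$ colors, where blocked points wait, already proves the main theorem and makes the gap invariants and the repair procedure unnecessary.

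\section{Coloring point sets under insertion}
\label{sec:main}

Points arrive on a line one at a time and never disappear. Simultaneous arrivals are handled in any order, and points at the same position are ordered by arrival. After each arrival, a \emph{semi-online} algorithm may color some of the uncolored points present. It knows nothing about later arrivals and never changes a color. Points that are still uncolored at the end can be given any color.

\begin{theorem}[{\cite[Theorem 3.1]{A13}}]
\label{thm:main}
For every $k\ge1$, there is a semi-online algorithm with $k$ colors such that, after each insertion, all $k$ colors occur among any $3k-2$ consecutive points.
\end{theorem}

\begin{proof}
Call two points \emph{near} if at most $k-2$ points currently lie between them. After each insertion, apply the following rule, to one point at a time, for as long as possible:
\begin{quote}
\emph{If an uncolored point is near no point of some color $i$, give it color $i$.}
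\end{quote}
Suppose that afterwards some $3k-2$ consecutive points miss a color $i$. The middle $k$ of them are near no point of color $i$, so the rule has left none of these $k$ uncolored, and hence two of them share a color. These two are near, and since points never disappear, they were already near when the second of them was colored. But then the rule could not have given it that color.
\end{proof}

The same argument yields more at the ends of the line. The leftmost $k$ points are near only points among the leftmost $2k-1$, so the leftmost $2k-1$ points already show all colors. Both conclusions persist if the leftmost point is allowed to disappear and the rule is also applied after each deletion, since such a deletion brings no two remaining points closer. This recovers the variant of~\cite{C19} mentioned above.

\section{Coloring points with respect to bottomless rectangles}
\label{sec:bottom}

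A \emph{bottomless rectangle} is a set $[a,b]\times(-\infty,c]$. As in~\cite{A13}, we pass from the line to the plane by reading height as time.

\begin{cor}[{\cite[Corollary 4.1]{A13}}]
Every finite set $S\subset\mathbb{R}^2$ has a $k$-coloring in which all colors occur in each bottomless rectangle with at least $3k-2$ points of $S$.
\end{cor}

\begin{proof}
Insert the $x$-coordinates of the points of $S$ in order of height, and apply Theorem~\ref{thm:main}. When exactly the points of height at most $c$ have been inserted, those in $[a,b]\times(-\infty,c]$ are consecutive.
\end{proof}

\section{Lower bound}
\label{sec:lb}

The lower bound in~\cite{A13} starts from the fact that a color missing from a row of points must be frequent on a staircase next to it (Claim~5.2 there). We iterate this step along a tree, in the spirit of the constructions of Pach, Tardos, and T\'oth~\cite{PTT}, and measure the progress by a potential.

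\begin{theorem}
Let $k\ge3$ and $m=\lfloor(1+\ln2)(k-1)\rfloor-1$. There is a finite planar set such that, in each of its $k$-colorings, some bottomless rectangle with $m$ points misses a color.
\end{theorem}

\begin{proof}
We describe a sequence of insertions at distinct positions, and use time as the $y$-coordinate. Points that are consecutive at some time are then cut out by a bottomless rectangle.

A \emph{window} is a list $W=(w_1,\dots,w_m)$ of consecutive points, read in either direction. Put $n=5k^2m$. To \emph{expand} $W$, insert $q_1,\dots,q_n$ in this order, each immediately next to $w_1$ on the side away from $w_2$. Thus, when $q_j$ has just arrived, the points
\[
q_1,\dots,q_j,w_1,\dots,w_m
\]
are consecutive. The \emph{children} of $W$ are the $N=n-m+1$ windows $W_j=(q_j,q_{j-1},\dots,q_{j-m+1})$, for $m\le j\le n$. Expand them recursively, in the order $W_n,W_{n-1},\dots,W_m$. All points inserted for $W_j$ and its descendants lie between $q_j$ and $q_{j+1}$, where $q_{n+1}=w_1$. So each child is still consecutive when its turn comes. We start with one window and stop the recursion at depth $2k^2$.

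Suppose that, in some $k$-coloring, any $m$ points that are ever consecutive show all colors. For a window $W$ and a color $c$, define $t_c(W)\in\{1,\dots,m\}$ by requiring that exactly $m-t_c(W)$ points precede the first point of color $c$ in $W$. Let
\[
h=k-1,\qquad \varphi(t)=\max\Bigl\{\frac1t-\frac1h,\,0\Bigr\},\qquad \Phi(W)=\sum_c\varphi(t_c(W)).
\]
Then $0\le\Phi(W)\le k$. We show that every expanded window $W$ has a child whose potential is at least $\Phi(W)+\frac1{2h}$. After $2k^2$ generations the potential would exceed $k$, a contradiction.

First, for integers $1\le T\le t\le m$ we have
\begin{equation}
\label{eq:piece}
1+\sum_{s=m-T+1}^{m}\varphi(s)\ \ge\ T\Bigl(\varphi(t)+\frac1h\Bigr).
\end{equation}
Indeed, if $t\le h$, the right side is $T/t\le1$. If $t>h$, then $\varphi(t)=0$. The function $\frac1h-\varphi(s)$ is nondecreasing and is positive exactly for $s>h/2$, and $m+1\le(1+\ln2)h$. Hence
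\[
\sum_{s=m-T+1}^{m}\Bigl(\frac1h-\varphi(s)\Bigr)\le\int_{h/2}^{(1+\ln2)h}\Bigl(\frac1h-\varphi(s)\Bigr)ds=(1-\ln2)+\ln2=1,
\]
which gives~\eqref{eq:piece}.

Now fix an expanded window $W$ and a color $c$, and put $t=t_c(W)$. Any $t$ successive points of $q_1,\dots,q_n$ include one of color $c$, because at some time they form a run of $m$ points together with $w_1,\dots,w_{m-t}$. Cut the list $q_m,\dots,q_n$ just before every point of color $c$. Apart from fewer than $m$ initial points, this splits the list into pieces that begin with color $c$. Each piece has some length $T\le t$, and as $q_j$ runs through it, $t_c(W_j)$ takes the values $m,m-1,\dots,m-T+1$. If $N_c$ points of the list have color $c$, summing~\eqref{eq:piece} over the pieces gives
\[
N_c+\sum_{j=m}^n\varphi(t_c(W_j))\ \ge\ (N-m)\Bigl(\varphi(t_c(W))+\frac1h\Bigr).
\]
Sum over all colors and divide by $N$. Since $\Phi(W)+k/h\le2k$ and $N\ge4k^2m$, we obtain
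\[
\frac1N\sum_{j=m}^n\Phi(W_j)\ \ge\ \Bigl(1-\frac mN\Bigr)\Bigl(\Phi(W)+\frac kh\Bigr)-1\ \ge\ \Phi(W)+\frac1h-\frac1{2k}\ \ge\ \Phi(W)+\frac1{2h}.
\]
Some child attains at least this average, as required.
\end{proof}

\section{Increasing the number of colors}
\label{sec:ck}

Finally, run the rule of Section~\ref{sec:main} with $2k-1$ colors, leaving the meaning of \emph{near} unchanged. It then becomes the online algorithm of~\cite{A13}, so the two coloring theorems for insertions in that paper come from one rule.

\begin{prop}[{\cite[Proposition 6.1]{A13}}]
With $2k-1$ colors, every point is colored on arrival, and any $k$ consecutive points have distinct colors at all times.
\end{prop}

\begin{proof}
A new point is near at most $2k-2$ others, so the rule applies to it at once. As in the proof of Theorem~\ref{thm:main}, near points never share a color.
\end{proof}

\end{document}
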